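# On the Equivalence of Probabilistic Automata with Partially Observed Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer of a probabilistic system seldom learns the exact cost of a run. It learns whether a deadline was met, or which of two processes was faster. We study equivalence of probabilistic cost automata relative to an observer defined by linear inequalities and congruences, a problem that includes equivalence of weighted Parikh automata. First, we show that inequivalent automata, finite-state or visibly pushdown, are separated by a word of singly exponential length, whatever their weights. Second, for finite automata without $\varepsilon$-transitions we decide equivalence in polynomial time when the observer makes a fixed number of tests and integers are written in unary. Finally, we show that the problem for visibly pushdown automata is polynomial-time equivalent to testing whether a given coefficient of an arithmetic circuit is zero. It therefore lies in $\mathbf{coRP}^{\mathbf{PP}}$. So does inclusion of weakly unambiguous Parikh automata, for which the previous bound was doubly exponential time. These results rest on a singly exponential bound on the order of vanishing of parametrised integrals of rational functions.

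## 1 Introduction

Two probabilistic automata [21] are equivalent if they assign the same probability to every word. Equivalence can be decided in polynomial time, and inequivalent automata differ on a word shorter than their total number of states [22, 23]. Kiefer, Murawski, Ouaknine, Wachter and Worrell [17] extended the problem in two directions. For automata with integer costs, which they used to model timing attacks, they gave a randomised polynomial-time algorithm. For visibly pushdown automata (VPA) [2] they showed that the problem is equivalent to arithmetic circuit identity testing.

In [17] equivalent automata must have identical cost distributions. This is too strong a requirement if an attacker only sees, say, whether a timeout occurred. In this paper we let a formula of linear arithmetic specify what is observed, and we treat costs and recursion together.

Partial observation defeats the usual dimension argument, and a shortest counterexample can be exponentially long even for one-state automata. A special case is equivalence of weighted Parikh automata, in which a run counts only if its cost satisfies a constraint [18]. Clemente [10] lists this case among the equivalence problems beyond the reach of current techniques.

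The closest earlier work is by Bostan, Carayol, Koechlin and Nicaud [7]. They decide inclusion of weakly unambiguous Parikh automata by using differential equations for generating functions, and they obtain doubly exponential bounds on running time and counterexample length. Their method, combined with the sum-of-squares trick of [24, 17], would be enough for decidability in the weighted case. Our main task is to remove an exponential and determine the complexity.

In Section 3 we prove the estimate that makes this possible. An integral of a rational function of degree $d$ in $N$ variables and one parameter either vanishes identically or vanishes to order at most $d^{O(N)}$. Such integrals satisfy differential equations of singly exponential order and degree [19, 9]. This does not bound the order of vanishing, since $z^k$ satisfies a first-order equation for every $k$. The bound in [7] uses the size of the equation's coefficients, which is doubly exponential. We instead count zeros and poles of a Wronskian, as Bertrand and Beukers [6] do for differential equations and Mardešić [20] does for generic Abelian integrals. The additional ingredient is a bound on growth at every singularity that needs no genericity assumption and is independent of the coefficients.

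In Section 4 we apply the estimate to finite cost automata. We bound the length of a shortest counterexample, and obtain a polynomial-time algorithm when the observer makes a fixed number of tests.

In Section 5 we consider VPA with costs. We show that their equivalence problem is polynomial-time equivalent to the *zero monomial coefficient* problem for arithmetic circuits. Hardness holds already for one counter and one deadline.

Two limitations should be stated. We do not settle equivalence of unrestricted probabilistic pushdown automata, which amounts to the open multiplicity equivalence problem for context-free grammars [12]. Also, for finite automata with $\varepsilon$-transitions we bound the length of counterexamples but give no decision procedure.

We work with $\mathbb Q$-weighted automata throughout. One proof is deferred to an appendix.

## 2 Preliminaries

### 2.1 Complexity Classes

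An *arithmetic circuit* has gates $+,-,*$, and its inputs are $0$, $1$ and variables. The problem **ZMC** asks, given a circuit and a monomial with exponents in binary, whether that monomial has coefficient zero in the polynomial computed. Fournier, Malod and Mengel [13] show that **ZMC** is $\mathbf{C_=P}$-hard and belongs to $\mathbf{coRP}^{\mathbf{PP}}$. The latter class lies in the counting hierarchy, and hence in **PSPACE**.

### 2.2 Semialgebraic Sets

We use the following standard facts. For (S1) and (S2) see [4, Chapters 5, 9 and 14].

**(S1)** Suppose a subset of $\mathbb R^2$ is defined by an existential formula with $k$ quantified variables and real polynomials of degree at most $d\ge2$. Then it has a quantifier-free definition with polynomials of degree $d^{O(k)}$.

**(S2)** A polynomial has finitely many critical values on a smooth real algebraic set. A compact semialgebraic set has a finite semialgebraic triangulation. For a semialgebraic family $(K_\tau)_{\tau>0}$ and any sufficiently small $\tau_0>0$ there are homeomorphisms $\theta_\tau:K_{\tau_0}\to K_\tau$, for $0<\tau\le\tau_0$, such that $\theta_{\tau_0}$ is the identity and $(\tau,p)\mapsto\theta_\tau(p)$ is continuous and semialgebraic (Hardt's theorem).

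**(S3)** In a semialgebraic family of sets of dimension at most $N$, a member contained in a ball of radius $R$ has $N$-dimensional volume at most $cR^N$, where $c$ depends only on the family [26]. The integral of a closed smooth form over a compact semialgebraic cycle is well defined and depends only on the homology class [15].

### 2.3 Periods

Let $P,Q\in\mathbb C[z,x_1,\dots,x_N]$ with $Q\neq0$, and put $U_z=\{x\in\mathbb C^N:Q(z,x)\ne0\}$. Cycles are compact and may have complex coefficients. An $N$-cycle $\Delta$ in $U_{z_0}$ lies in $U_z$ for all $z$ near $z_0$, and so defines a holomorphic function
$$F(z)=\int_\Delta \frac{P(z,x)}{Q(z,x)}\,dx .$$
We call $F$ a *period* of $P/Q$.

Outside a finite set $S\subseteq\mathbb C$ the spaces $U_z$ form a locally trivial fibration [25]. By deforming the cycle, a period can therefore be continued along any path in $\mathbb C\setminus S$, and it remains a period.

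For $a\in\mathbb C\cup\{\infty\}$ let $\tau=z-a$, or $\tau=1/z$ if $a=\infty$. The regularity and monodromy theorems [11, 16] say that on a small slit disc around $a$ every period has a convergent expansion
$$\sum_{j=0}^{J} f_j(\tau^{1/e})(\log\tau)^j ,$$
where $e$ is a positive integer and the $f_j$ are Laurent series with finite principal parts.

Write $\nu_a(F)$ for the least exponent of $\tau$ in such an expansion, with $\nu_a(0)=\infty$. Then $\nu_a$ is a valuation, and $\nu_a(dF/dz)\ge\nu_a(F)-1$. If $|F|=O(\tau^{-E})$ as $\tau\to0$ through positive reals, then $\nu_a(F)\ge-E$.

## 3 Zeros of Periods

In this section $P$ and $Q$ have total degree at most $d$, where $d\ge2$ and $N\ge1$. The first proposition is Lipshitz's counting argument [19].

**Proposition 1.** *Let $T=(N+2)(d+1)^{N+1}$. There is a non-zero operator in $\mathbb C[z]\langle\partial_z\rangle$, of order and degree at most $T$, that annihilates all periods of $P/Q$.*

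*Proof.* There are $\binom{T+N+2}{N+2}$ operators $z^i\partial_z^j\partial_x^\beta$ with $i+j+|\beta|\le T$. Each maps $P/Q$ to a fraction with denominator $Q^{T+1}$ and numerator of degree at most $(d+1)(T+1)$. These numerators lie in a space of dimension
$$\binom{(d+1)(T+1)+N+1}{N+1}\le(d+1)^{N+1}\binom{T+N+2}{N+1}<\binom{T+N+2}{N+2}.$$
Hence $\sum_\beta L_\beta\,\partial_x^\beta(P/Q)=0$ for some operators $L_\beta\in\mathbb C[z]\langle\partial_z\rangle$ of order and degree at most $T$, not all zero.

Choose $\mu$ with $L_\mu\ne0$ and $|\mu|$ minimal. Multiply the identity by $x^\mu$ and integrate by parts over a cycle. If $|\beta|\ge|\mu|$ and $\beta\ne\mu$ then $\partial_x^\beta x^\mu=0$. Only the term $\beta=\mu$ survives, so $L_\mu$ annihilates the period. ∎

Next we bound the growth of periods. As $z$ approaches a singularity, a cycle may be forced towards infinity or towards the zeros of $Q$. We show that the degree limits how fast this can happen.

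**Proposition 2.** *There is $E=d^{O(N)}$ such that $\nu_a(F)\ge-E$ for every period $F$ of $P/Q$ and every $a\in\mathbb C\cup\{\infty\}$.*

*Proof.* For small real $\tau>0$ let $z(\tau)=a+\tau$, or $z(\tau)=1/\tau$ if $a=\infty$. Constants in estimates of the form $O(\tau^{-k})$ may depend on everything except $\tau$. Identify $U_{z(\tau)}$ with the closed smooth variety
$$X_\tau=\{(x,u)\in\mathbb C^{N+1}:u\,Q(z(\tau),x)=1\}.$$
On $X_\tau$ the integrand is the polynomial form $uP\,dx$, and the function $\rho=\|x\|^2+|u|^2$ is proper.

Let $\Lambda$ be the set of pairs $(\tau,\lambda)$ such that $\lambda$ is a critical value of $\rho$ on $X_\tau$. Using Lagrange multipliers, $\Lambda$ has an existential definition with $O(N)$ real variables and degree $O(d)$. By (S1) it has a quantifier-free definition with polynomials of degree at most $D=d^{O(N)}$.

By (S2) the set $\Lambda$ has finite fibres over $\tau$, and hence empty interior. So every point of $\Lambda$ is a zero of one of the finitely many non-zero polynomials $h(\tau,\lambda)$ in that definition. For small $\tau$, the leading coefficient of $h$ in $\lambda$ has absolute value at least a constant times $\tau^D$, and the other coefficients are bounded. By Cauchy's bound on roots, all critical values are $O(\tau^{-D})$.

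Thus for small $\tau$ there is no critical value in $[\tau^{-2D},\infty)$. The gradient flow of $\rho$ then shows that
$$K_\tau=\{(x,u)\in X_\tau:\rho(x,u)\le\tau^{-2D}\}$$
is a deformation retract of $X_\tau$.

Apply Hardt's theorem to the family $(K_\tau)$. The homology class defining $F$ at $z(\tau_0)$ is represented by a simplicial cycle $\Delta$ in a semialgebraic triangulation of $K_{\tau_0}$. The cycles $\theta_\tau(\Delta)$ vary continuously, so
$$F(z(\tau))=\int_{\theta_\tau(\Delta)}uP\,dx\qquad(0<\tau\le\tau_0).$$
The images of each simplex of $\Delta$ form a semialgebraic family. By (S3) they have volume $O(\tau^{-DN})$. On $K_\tau$ we have $|uP|=O(\tau^{-D(d+1)})$. Hence $|F(z(\tau))|=O(\tau^{-E})$ with $E=D(N+d+1)$. ∎

**Theorem 3.** *Let $\Delta$ be an $N$-cycle in $U_0$ and let $F(z)=\int_\Delta (P/Q)\,dx$. If $F$ is not identically zero, then its order of vanishing at $0$ is at most $d^{O(N)}$. The implied constant is absolute.*

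*Proof.* Let $k$ be the order of vanishing, and assume without loss of generality that $0\in S$. Fix a base point near $0$. Let $V$ be the span of all continuations of $F$ along loops in $\mathbb C\setminus S$. The elements of $V$ are periods, so $r=\dim V\le T$ by Proposition 1. Choose a basis $F_1=F,F_2,\dots,F_r$ of $V$. Its Wronskian $W=\det(F_j^{(i-1)})$ is non-zero.

Continuation along a loop acts linearly on $V$, and so multiplies $W$ by a constant. For a simple loop around a point $a\in S$, comparing leading terms shows that this constant is $\exp(2\pi i\,\nu_a(W))$, a root of unity. Such loops generate the fundamental group, so some power of $W$ is single-valued. That power has polynomial growth at each point of $S\cup\{\infty\}$ and is therefore a rational function. It follows that
$$\sum_{a\in\mathbb C\cup\{\infty\}}\nu_a(W)=0. \tag{1}$$

We bound the terms of (1) from below.

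- At every point, expanding the determinant and applying Proposition 2 gives $\nu_a(W)\ge-r(E+r)$.
- At $0$, the first column has valuation at least $k-r$, so $\nu_0(W)\ge k-r(E+r)$.
- Suppose $a\in\mathbb C$ is not a root of the leading coefficient of the operator in Proposition 1. Then all periods extend holomorphically across $a$, so $\nu_a(W)\ge0$.

The leading coefficient has at most $T$ roots. Hence (1) gives
$$k\le(T+2)\,T\,(E+T)=d^{O(N)}.\qquad∎$$

The *diagonal* of a power series $\sum_v r_v x^v$ is $\sum_k r_{k,\dots,k}z^k$. Diagonals of rational functions are exactly the generating functions of multiple binomial sums [8]. The next corollary thus bounds the number of cases that suffice to prove an identity between such sums.

**Corollary 4.** *Let $R$ be a quotient of polynomials of degree at most $d$ in $N+1$ variables, with denominator non-zero at the origin. If the diagonal of $R$ is non-zero, then so is one of its first $(Nd)^{O(N)}$ coefficients.*

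*Proof.* Up to a constant factor, the diagonal is the integral of $R(z/(x_1\cdots x_N),x_1,\dots,x_N)/(x_1\cdots x_N)$ over a small torus. After clearing monomials, this fraction has degree $O(Nd)$, and its denominator does not vanish on the torus when $z=0$. ∎

## 4 Weighted Cost Automata

Let $\ell_1(\mathbb Z^s)$ be the algebra of absolutely summable functions $\mathbb Z^s\to\mathbb R$ under convolution. We identify $f$ with $\sum_v f(v)x^v$. The norm of a matrix over this algebra is the largest sum of the norms of the entries in a row.

A *$\mathbb Q$-weighted cost automaton* $\mathcal A=(n,s,\Sigma,M,\alpha,\eta)$ has $n$ states and $s$ counters. It has an initial row vector $\alpha$, a final column vector $\eta$, and an $n\times n$ matrix $M(\sigma)$ for each $\sigma\in\Sigma\cup\{\varepsilon\}$. All entries are Laurent polynomials in $x_1,\dots,x_s$ over $\mathbb Q$. A term $px^v$ stands for weight $p$ and cost $v$. As in [17] we require $\|M(\varepsilon)\|<1$, put $M(\varepsilon)^*=(I-M(\varepsilon))^{-1}$, and define
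$$\mathcal A(\sigma_1\cdots\sigma_k)=\alpha M(\varepsilon)^*M(\sigma_1)M(\varepsilon)^*\cdots M(\sigma_k)M(\varepsilon)^*\eta\ \in\ \ell_1(\mathbb Z^s).$$
Thus $\mathcal A(w)(v)$ is the total weight of the runs on $w$ of cost $v$.

A *test* is a condition $\ell(v,v')\ge0$ or $\ell(v,v')\equiv0\pmod m$, where $v,v'\in\mathbb Z^s$ and $\ell$ is an affine form with integer coefficients. An *observer* $\varphi$ is a Boolean combination of tests that defines a symmetric and transitive relation on $\mathbb Z^s$. In decision problems we assume that the given formula has this property.

The classes of the relation are called *observations*. A cost that is not related to itself is discarded. For example:

- The formula $v=v'$ reveals the exact cost, as in [17].
- The formula $\max(v_1,v_2)=\max(v_1',v_2')$ reveals the running time of two parallel processes.
- The formula $\psi(v)\wedge\psi(v')$ keeps only the runs whose cost satisfies $\psi$.

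For an observation $O$ put $\mathcal A(w)(O)=\sum_{v\in O}\mathcal A(w)(v)$. Two automata $\mathcal B,\mathcal C$ are *$\varphi$-equivalent* if $\mathcal B(w)(O)=\mathcal C(w)(O)$ for all $w$ and $O$. A word for which this fails is a *counterexample*.

From now on $\mathcal A$ is the disjoint union of $\mathcal B$ and $\mathcal C$ with the initial vector of $\mathcal C$ negated, so that $\mathcal A(w)=\mathcal B(w)-\mathcal C(w)$. It has $n$ states. The observer has $q\ge1$ tests, with forms $\ell=(\ell_1,\dots,\ell_q)$ and moduli $m_1,\dots,m_q$, where $m_j=1$ for an inequality. We let $\kappa\ge2$ bound the absolute values of all cost entries and of all integers in $\varphi$.

Define
$$a_k=\sum_{|w|=k}\ \sum_O\mathcal A(w)(O)^2=\sum_{|w|=k}\ \sum_{(v,v')\models\varphi}\mathcal A(w)(v)\,\mathcal A(w)(v').$$
Then $a_k\ge0$, and $a_k>0$ exactly when there is a counterexample of length $k$. We will show that $\sum_k a_kz^k$ is a period.

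Introduce variables $t=(t_1,\dots,t_q)$, one for each test, and let
$$H_k(t)=\sum_{|w|=k}\ \sum_{v,v'}\mathcal A(w)(v)\,\mathcal A(w)(v')\,t^{\ell(v,v')}.$$
For $e\in\mathbb Z^q$ let $\varphi[e]\in\{0,1\}$ be the truth value of $\varphi$ when each $\ell_j$ is replaced by $e_j$. Writing $[t^e]$ for the coefficient of $t^e$, we have
$$a_k=\sum_e\varphi[e]\cdot[t^e]H_k. \tag{2}$$

The next proposition moves the whole Boolean structure of the observer into a cycle. This has no effect on the bound of Theorem 3, which does not depend on the cycle. Let
$$\omega_j=\frac{t_j^{m_j-1}\,dt_j}{2\pi i\,(t_j^{m_j}-1)},\qquad \omega=\omega_1\wedge\dots\wedge\omega_q.$$

**Proposition 5.** *Every neighbourhood of the torus $|t_1|=\dots=|t_q|=1$ contains a $q$-cycle $\Delta_\varphi$, avoiding the poles of $\omega$, such that $\int_{\Delta_\varphi}t^e\omega=\varphi[e]$ for all $e\in\mathbb Z^q$.*

*Proof.* The integral of $t_j^{e_j}\omega_j$ over a small circle around an $m_j$-th root of unity $\zeta$ is $\zeta^{e_j}/m_j$. If test $j$ is a congruence, let $\Delta_j^1$ be the sum of these circles. If it is an inequality, let $\Delta_j^1$ be a circle about $0$ of radius slightly greater than $1$, on which $1/(t_j-1)=\sum_{h\ge1}t_j^{-h}$. In both cases the integral over $\Delta_j^1$ is $1$ if $e_j$ passes the test and $0$ otherwise.

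Let $\Delta_j^0$ be $m_j$ times the small circle around $1$, minus $\Delta_j^1$. Its integral is $1$ if $e_j$ fails the test and $0$ otherwise. Take for $\Delta_\varphi$ the sum of the products $\Delta_1^{b_1}\times\dots\times\Delta_q^{b_q}$ over all outcomes $b\in\{0,1\}^q$ that satisfy $\varphi$. ∎

Write $\ell(v,v')=c+Uv+U'v'$ with integer matrices $U,U'$. For a matrix or vector $X$ of Laurent polynomials, let $X^{(1)}$ and $X^{(2)}$ be the results of replacing each $x^v$ by $t^{Uv}$ and by $t^{U'v}$, respectively. Put $\widehat X=X^{(1)}\otimes X^{(2)}$, where $\otimes$ is the Kronecker product. Note that $\widehat{XY}=\widehat X\,\widehat Y$.

**Theorem 6.** *If two weighted cost automata are not $\varphi$-equivalent, then there is a counterexample of length at most $(nqs\kappa)^{O(q)}$.*

*Proof.* Put $A=\widehat{I-M(\varepsilon)}$ and $B=\sum_{\sigma\in\Sigma}\widehat{M(\sigma)}$. The entries of $M(\varepsilon)$ have finite support and $\|M(\varepsilon)\|<1$. So there is a neighbourhood of the unit torus on which $A$ is invertible and each series $H_k$ converges absolutely and uniformly. Choose $\Delta_\varphi$ in this neighbourhood. For $t\in\Delta_\varphi$ and small $z$,
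$$\sum_kH_k(t)z^k=t^c\,\widehat\alpha\sum_kz^k(A^{-1}B)^kA^{-1}\,\widehat\eta=t^c\,\widehat\alpha\,(A-zB)^{-1}\,\widehat\eta .$$
By (2) and Proposition 5,
$$\sum_ka_kz^k=\int_{\Delta_\varphi}t^c\,\widehat\alpha\,(A-zB)^{-1}\,\widehat\eta\ \omega .$$

The matrix $A-zB$ has dimension $n^2$, and its exponents are at most $2s\kappa^2$ in absolute value. By Cramer's rule the integrand is a quotient of polynomials of degree $O(n^2qs\kappa^2)$. Its denominator is a monomial in $t$ times $\det(A-zB)\prod_j(t_j^{m_j}-1)$, which does not vanish on $\Delta_\varphi$ when $z=0$. Now apply Theorem 3 with $N=q$. ∎

**Corollary 7.** *Fix the number of tests, and let the costs and the integers in the observer be written in unary. Then $\varphi$-equivalence of weighted cost automata without $\varepsilon$-transitions can be decided, and a shortest counterexample found, in deterministic polynomial time.*

*Proof.* The bound of Theorem 6 is polynomial. For $k$ up to this bound, $H_k=t^c\,\widehat\alpha B^k\widehat\eta$ has polynomially many terms, each of polynomial size. So we can compute each $a_k$ by (2).

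Suppose $k$ is least with $a_k>0$. For a word $u$ with $|u|\le k$, replacing $B^k$ by $\widehat{M(u)}B^{k-|u|}$ gives the contribution to $a_k$ of the words with prefix $u$. Extend $u$ one letter at a time, keeping this contribution positive. ∎

*Example 8.* Let $\mathcal B$ have one state and letters $\sigma_1,\dots,\sigma_s$, where $\sigma_j$ increments counter $j$ with weight $1$. Let $\mathcal C$ be the zero automaton. Let the observer keep only the costs with $v_1\ge1$ and $v_{j+1}\ge\kappa v_j$ for all $j<s$. This takes $q=2s$ tests, and every counterexample has length at least $\kappa^{s-1}$. The exponent in Theorem 6 must therefore grow linearly with $q$.

## 5 Pushdown Automata and Arithmetic Circuits

Let $\Sigma$ be partitioned into calls, returns and internal letters. A word is *well-matched* if it is empty, or has the form $\iota w$ or $a\,w\,b\,w'$, where $\iota$ is internal, $a$ is a call, $b$ is a return, and $w,w'$ are well-matched. This decomposition is unique.

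A *weighted VPA with costs* has vectors $\alpha,\eta$ as before and a stack alphabet $\Gamma$. It has $n\times n$ matrices of Laurent polynomials $M(\iota)$, $M(a,\gamma)$ and $M(b,\gamma)$, for $\gamma\in\Gamma$. The last two describe the transitions that push and pop $\gamma$. There are no $\varepsilon$-transitions. The empty word is assigned the identity matrix, and
$$M(\iota w)=M(\iota)M(w),\qquad M(a\,w\,b\,w')=\sum_{\gamma\in\Gamma}M(a,\gamma)M(w)M(b,\gamma)M(w').$$
We put $\mathcal A(w)=\alpha M(w)\eta$. The definitions of $\varphi$-equivalence, $a_k$ and $H_k$ carry over, with $w$ ranging over well-matched words, and (2) still holds.

**Theorem 9.** *If two weighted VPA with costs are not $\varphi$-equivalent, then there is a counterexample of length at most $(nqs\kappa)^{O(q+n^4)}$.*

*Proof.* Let $Y=\sum_w z^{|w|}\widehat{M(w)}$, summed over non-empty well-matched words. By unique decomposition,
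$$Y=z\sum_\iota\widehat{M(\iota)}\,(I+Y)+z^2\sum_{a,b,\gamma,\gamma'}B_{a,\gamma,\gamma'}\,(I+Y)\,B_{b,\gamma,\gamma'}\,(I+Y),$$
where $B_{\sigma,\gamma,\gamma'}=M(\sigma,\gamma)^{(1)}\otimes M(\sigma,\gamma')^{(2)}$. This is a system $y=z\Phi(z,t,y)$ in the $p=n^4$ entries of $Y$, with $\Phi$ quadratic in $y$. Moreover $\sum_kH_kz^k=g(t,Y)$, where $g(t,Y)=t^c\,\widehat\alpha(I+Y)\widehat\eta$.

For $t$ near the unit torus and small $z$, the map $y\mapsto z\Phi$ is a contraction of the closed unit polydisc into its interior, and $Y$ is its unique fixed point there. The multivariate residue formula underlying Lagrange inversion [14, 1] gives
$$\sum_kH_k(t)z^k=\frac1{(2\pi i)^p}\int_{|y_1|=\dots=|y_p|=1}\frac{g(t,y)\,\det(I-z\,\partial\Phi/\partial y)}{\prod_{j=1}^p(y_j-z\Phi_j)}\,dy. \tag{3}$$

Multiply by $\omega$ and integrate over $\Delta_\varphi$. This exhibits $\sum_ka_kz^k$ as a period in $q+p$ variables, of degree $O(pqs\kappa^2)$. At $z=0$ the denominator is a monomial in $t$ and $y$ times $\prod_j(t_j^{m_j}-1)$, so it does not vanish on the cycle. The bound follows from Theorem 3. ∎

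In the rest of this section all numbers are written in binary. The bound of Theorem 9 is still singly exponential in the input size. We use it to reduce equivalence to a single coefficient of a circuit. Balaji et al. [3] similarly use circuits of exponential degree to approximate algebraic series.

**Proposition 10.** *The $\varphi$-equivalence problem for weighted VPA with costs is polynomial-time many-one reducible to* **ZMC**.

*Proof.* Let $K$ be an integer of polynomial bit length that exceeds the bound of Theorem 9. Since $a_k\ge0$, the automata are equivalent if and only if $a_0+\dots+a_K=0$. We express this sum as the constant term of a product of four Laurent polynomials.

The first two factors are
$$R_1=\sum_{k=0}^Kz^{-k},\qquad R_2=g\cdot\det(I-z\,\partial\Phi/\partial y)\cdot\prod_{j=1}^p\sum_{h=0}^K(z\Phi_j/y_j)^h .$$
Expanding (3) in powers of $z$ shows that the constant term of $R_1R_2$ with respect to $z$ and $y$ is $H_0+\dots+H_K$. All exponents in this sum lie in $[-L,L]$, where $L=\kappa+2s\kappa^2(K+2)$.

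Let $T_j^1$ be the sum of $t_j^{-e}$ over the integers $e\in[-L,L]$ that pass test $j$, and let $T_j^0$ be the sum over those that fail it. Let $\widetilde\varphi(b_1,\dots,b_q)$ be the arithmetisation of the Boolean structure of $\varphi$, with products for conjunction and $1-b$ for negation. Put
$$R_3=\widetilde\varphi(b)\prod_{j=1}^q\big(b_jT_j^1+(1-b_j)T_j^0\big),\qquad R_4=\prod_{j=1}^q\Big(1+\sum_{h=0}^{D}b_j^{-h}\Big),$$
where $D$ bounds the degree of $R_3$ in $b$.

For a polynomial $f(b_j)$ of degree at most $D$, the constant term of $f\cdot(1+\sum_{h=0}^Db_j^{-h})$ is $f(0)+f(1)$. Hence the constant term of $R_3R_4$ with respect to $b$ is
$$\sum_{b\in\{0,1\}^q}R_3=\sum_{e\in[-L,L]^q}\varphi[e]\,t^{-e}.$$
By (2), the constant term of $R=R_1R_2R_3R_4$ is $a_0+\dots+a_K$.

Geometric sums of exponential length have circuits of polynomial size, by repeated doubling. Determinants have division-free circuits of polynomial size [5]. We can thus build a circuit for $R$ in polynomial time, using rational constants and inverses of variables as inputs.

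To remove these inputs, represent each gate as a fraction. Its numerator is computed by an ordinary circuit. Its denominator is a positive integer, also computed by a circuit, times a monomial whose exponents we keep in binary. The constant term of $R$ is zero exactly when the final monomial has coefficient zero in the final numerator. ∎

The converse adapts the simulation of circuits by VPA in [17] and is proved in Appendix A.

**Proposition 11.** **ZMC** *is polynomial-time many-one reducible to $\varphi$-equivalence of probabilistic VPA with one counter, costs in $\{0,1\}$, and an observer of the form $v\le e\wedge v'\le e$.*

Together with the results of [13] recalled in Section 2.1, these propositions give our main theorem.

**Theorem 12.** *The $\varphi$-equivalence problem for weighted VPA with costs, and its restriction to probabilistic VPA, are polynomial-time equivalent to* **ZMC**. *In particular they are $\mathbf{C_=P}$-hard and belong to $\mathbf{coRP}^{\mathbf{PP}}$.*

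A *weighted Parikh automaton* is a cost automaton without $\varepsilon$-transitions, together with a constraint $\psi$. It gives the word $w$ the weight $\sum_{v\models\psi}\mathcal A(w)(v)$. An ordinary Parikh automaton has all weights equal to $1$. It is *weakly unambiguous* if every word has at most one accepting run whose cost satisfies $\psi$.

We take $\psi$ to be a Boolean combination of linear inequalities and congruences. This covers explicit unions of linear sets with linearly independent periods, since Cramer's rule turns each such set into a formula of polynomial size.

**Corollary 13.** *Equivalence of weighted Parikh automata, and inclusion of weakly unambiguous Parikh automata, belong to $\mathbf{coRP}^{\mathbf{PP}}$. Negative instances have counterexamples of singly exponential length. The same holds for the visibly pushdown versions of both models.*

*Proof.* Give the two automata disjoint counters, and add a counter that the initial vector sets to $0$ in $\mathcal B$ and to $1$ in $\mathcal C$. Let $\psi$ apply the constraint of $\mathcal B$ or of $\mathcal C$ according to this counter. Equivalence is then $\varphi$-equivalence for the observer $\psi(v)\wedge\psi(v')$. A finite automaton is a VPA with only internal letters, so Theorems 9 and 12 apply to both versions.

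For inclusion, form the synchronous product of $\mathcal B$ and $\mathcal C$, with both sets of counters and the conjunction of the constraints. It gives each word the product of the two weights, each of which is $0$ or $1$. Hence $L(\mathcal B)\subseteq L(\mathcal C)$ if and only if $\mathcal B$ is equivalent to this product, and the counterexamples are the same. ∎

## A Proofs of Section 5

**Proposition 11.** **ZMC** *is polynomial-time many-one reducible to $\varphi$-equivalence of probabilistic VPA with one counter, costs in $\{0,1\}$, and an observer of the form $v\le e\wedge v'\le e$.*

*Proof.* Choose an integer $D$ of polynomial bit length that exceeds the degrees of the circuit and of the monomial. Substitute $x^{D^{j-1}}$ for the $j$-th variable, computing these powers by repeated squaring. The question becomes whether $[x^e]f=0$ for a univariate polynomial $f$ given by a circuit.

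This coefficient is the sum of the coefficients of $(1-x)f$ in degrees at most $e$. By splitting every gate into a positive and a negative part, write $(1-x)f=f^+-f^-$, where $f^+$ and $f^-$ are computed by one circuit over $\{+,*\}$.

List the gates of that circuit in topological order as $g_1,\dots,g_h$. Let *level $j$* consist of $1,x,g_1,\dots,g_j$. Using $1$ as a factor where needed, each member of level $j+1$ is a sum of at most two products $g'g''$ of members of level $j$. The constant $0$ is the empty sum.

The VPA has a call $a$, a return $b$ and an internal letter $\iota$. Its states are the pairs $(g,j)$ with $g$ in level $j$, and a single accepting state $\top$. Its transitions are as follows.

- From $(g,j+1)$, for each product $g'g''$ in the sum for $g$, it reads $a$, pushes $(g'',j)$ and moves to $(g',j)$, with probability $1/2$.
- From $(1,0)$ and $(x,0)$ it reads $\iota$ and moves to $\top$, with probability $1$.
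- From $\top$ it reads $b$, pops a pair and moves to that state, with probability $1$.

The transition from $(x,0)$ has cost $1$. All other transitions have cost $0$.

Put $w_0=\iota$ and $w_{j+1}=a\,w_j\,b\,w_j$. By induction on $j$, no well-matched word other than $w_j$ leads from $(g,j)$ to $\top$, and the runs on $w_j$ have weight and cost polynomial $2^{1-2^j}g(x)$.

Let $\mathcal B$ and $\mathcal C$ be this automaton started in $(f^+,h)$ and $(f^-,h)$, respectively. For the observer $v\le e\wedge v'\le e$ they are equivalent exactly when $f^+$ and $f^-$ have the same sum of coefficients in degrees at most $e$, that is, when $[x^e]f=0$. ∎
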